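\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Eb}{\overline{E}_0}

\title{\large\bf A short proof of Markov selection\\
for constrained martingale problems}
\author{Claude}
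\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A constrained martingale problem describes a process by two operators: one
governs the motion inside a domain, and the other keeps the process in the
closure of the domain. Costantini and Kurtz obtain solutions as time changes
of solutions of a controlled martingale problem. They prove that maximizing a
sequence of discounted rewards, one after the other, selects a unique
time-changed process, and that this process is strong Markov.

We give a shorter proof of their theorem, for the same selection and with no
additional hypotheses. We treat the successive maximizations as one
maximization in the lexicographic order. A single pasting shows that an
optimal solution remains optimal when restarted at a stopping time. Restarting
at the points of an independent Poisson process gives uniqueness, and the
strong Markov property follows. The proof uses no value functions, no
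measurable selection, no induction on the stages of the selection and no
operator theory.

We also recover the existence of strong Markov natural solutions and the
reduction of uniqueness to uniqueness among strong Markov solutions.
\end{abstract}

\section{Introduction}

Consider a process $X$ that must remain in the closure of an open set $E_0$
and whose motion in $E_0$ is governed by an operator $A$. Following Kurtz
\cite{Kur90,Kur91}, one can prescribe its behavior at the boundary by a second
operator $B$. In the simplest case one asks that
\[
f(X(t))-f(X(0))-\int_0^tAf(X(s))\,ds-\int_0^tBf(X(s-))\,d\lambda(s)
\]
be a martingale for each test function $f$, where $\lambda$ is a nondecreasing
process that grows only at the boundary. Reflecting diffusions are the main
example of such a \emph{constrained martingale problem}.

In proving uniqueness for these problems, it helps to know that only strong
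Markov solutions need to be compared. For unconstrained diffusions this
follows from Krylov's selection theorem (\cite{Kry73}; \cite{SV79},
Chapter 12). For constrained martingale problems it was proved by Costantini
and Kurtz \cite{CK19}. They maximize in turn the rewards
\begin{equation}\label{rewards}
\E\int_0^\infty e^{-t}h_n(X(t))\,dt,\qquad n=1,2,\ldots,
\end{equation}
over the solutions of a \emph{controlled martingale problem} of which $X$ is a
time change. Their main result, Theorem 4.9 of \cite{CK19}, says that the
selected process $X$ is unique in distribution and strong Markov.

Earlier proofs of Markov selection follow two routes. The first
(\cite{Kry73,SV79,FR08}) works with a measurable family of compact sets of
distributions, indexed by the starting point. It uses a dense set of discount
rates, and it checks that measurability and stability under conditioning and
pasting survive each maximization. Cardona and Kapitanski \cite{CaK17}
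streamline this route with a theorem of Strassen. The second route is that of
Section 4.5 of \cite{EK86}, which is based on unpublished work of Gray and
Griffeath, and it is the one taken in \cite{CK19}. There the first optimal
value is represented as the integral of a value function, and the later value
functions are built by differentiating with respect to the reward. Closure
properties are then proved stage by stage. Finally, the value functions define
a dissipative operator, to which a uniqueness theorem for martingale problems
is applied.

Our purpose is to show that the theorem of \cite{CK19} needs none of these
constructions. The selected solutions are those that maximize the whole
sequence (\ref{rewards}) in the lexicographic order. We call them
\emph{optimal}, and we prove two facts about them.
\begin{itemize}
\item[(i)] An optimal solution, restarted at a stopping time and reweighted by
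its past, is optimal (Lemma \ref{inherit}). The reason is that the
lexicographic order is total and is preserved strictly by integration. So one
can switch to a competitor on the event where the competitor does better, and
this one comparison handles all $n$ at once.
\item[(ii)] Optimal solutions with the same initial distribution give the same
distribution to $X$ (Proposition \ref{unique}). Indeed, they have the same
rewards, so they agree at an independent exponential time. By (i) they agree
along a Poisson process, and this determines the distribution.
\end{itemize}
The strong Markov property follows by applying (i) and (ii) to two weights.

Several ingredients are borrowed. Selection by successive maximization is
Krylov's idea, and comparison with a pasted solution is the usual argument of
dynamic programming, present in all the proofs above. Restarting with a
weight, and the choice of the two weights, come from the proof of Theorem
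4.4.2 of \cite{EK86} and are also used in \cite{CK19}. Lexicographic
maximization of vector integrals was used in control theory by Olech
\cite{Ole66}. The fact that a Poisson sample determines a process goes back to
Kingman \cite{Kin63}. What we add is the direct proof of (i) for the full
sequence of rewards, and the deduction of (ii) from it.

Sections \ref{controlled} and \ref{constrained} set up the two martingale
problems. The routine facts proved there have counterparts in \cite{CK19}, but
no result of that paper is assumed. Section \ref{selection} contains the new
argument. Theorem \ref{main} and Corollaries \ref{exist} and \ref{reduce} give
Theorem 4.9 and Corollaries 4.12 and 4.13 of \cite{CK19}. Up to that point we
use only basic probability theory and one standard tightness criterion.
Section \ref{transition} is a complement, which provides a Borel transition
kernel for the selected process.

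\subsection{Notation}

For a metric space $S$, $\cP(S)$ is the set of Borel probability measures with
the topology of weak convergence, $C(S)$ is the set of continuous real
functions, and $D_S[0,\infty)$ is the Skorohod space. The supremum norm is
$\|\cdot\|$. We write $\P$ and $\E$ for probability and expectation on an
unspecified probability space, and $\E^P$ for expectation under a distribution
$P$ on path space.

For $a,b\in\R^\N$, we write $a\prec b$ if $a\ne b$ and $a_n<b_n$ at the first
index $n$ where they differ. The resulting lexicographic order $\preceq$ is
total, and it is invariant under translations and under multiplication by
positive numbers. Expectations of random sequences are taken coordinatewise.

\section{Controlled martingale problems}\label{controlled}

We work in the setting of \cite{Kur91,CK19}. The spaces $E$ and $U$ are
compact metric, $E_0\subset E$ is open, and $\Xi\subset E_0^c\times U$ is
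closed. The operators $A\subset C(E)\times C(E)$ and
$B\subset C(E)\times C(\Xi)$ contain $(1,0)$, and $\cD$ is the intersection of
their domains. If the operators are multivalued, ``$f\in\cD$'' refers to any
choice of the triple $(f,Af,Bf)$. Let $\mathcal L_U$ be the space of Radon
measures on $[0,\infty)\times U$ with the vague topology.

Let $\Omega$ be the set of all
\[
z=(Y,\lambda_0,\Lambda_1)\in
D_E[0,\infty)\times C_{[0,\infty)}[0,\infty)\times\mathcal L_U
\]
such that $\lambda_0$ is nondecreasing and, with
$\lambda_1(t)=\Lambda_1([0,t]\times U)$,
\begin{gather}
\lambda_0(t)+\lambda_1(t)=t,\qquad t\ge0,\label{clock}\\
\int\one_{E\setminus\Eb}(Y(s))\,d\lambda_0(s)=0,\qquad
\int\one_{\Xi^c}(Y(s),u)\,\Lambda_1(ds\times du)=0.\label{support}
\end{gather}
Let $\cB_t$ be the $\sigma$-algebra on $\Omega$ generated by $Y(s)$,
$\lambda_0(s)$ and $\Lambda_1([0,s]\times C)$, for $s\le t$ and Borel
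$C\subset U$. It is countably generated. For $f\in\cD$, define
$M_f(t)=M_f(t,z)$ by
\[
M_f(t)=f(Y(t))-f(Y(0))-\int_0^tAf(Y(s))\,d\lambda_0(s)
-\int_{[0,t]\times U}Bf(Y(s),u)\,\Lambda_1(ds\times du).
\]
This function is right continuous in $t$, and by (\ref{clock}) there is a
constant $c_f$ such that
\begin{equation}\label{bound}
|M_f(t)-M_f(s)|\le c_f(1+|t-s|).
\end{equation}

\begin{definition}
An $\Omega$-valued random variable $Z=(Y,\lambda_0,\Lambda_1)$ is a
\emph{solution of the controlled martingale problem}, with filtration
$\{\cF_t\}$, if it is adapted and $M_f(\cdot,Z)$ is an $\{\cF_t\}$-martingale
for every $f\in\cD$. Its \emph{initial distribution} is that of $Y(0)$. We
write $\Pi\subset\cP(\Omega)$ for the set of distributions of solutions, and
$\Pi_\nu$ for those with initial distribution $\nu$.
\end{definition}

The word ``solution'' alone will refer to this problem. By (\ref{bound}) and
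right continuity, we may and do take $\{\cF_t\}$ complete and right
continuous. A distribution $P\in\cP(\Omega)$ belongs to $\Pi$ if and only if
\begin{equation}\label{test}
\E^P\big[(M_f(t)-M_f(s))\,G\big]=0
\end{equation}
for all $f\in\cD$, $s\le t$ and bounded $\cB_s$-measurable $G$.

\begin{lemma}\label{compact}
$\Omega$ is closed in the product space, hence Polish. For $t\ge0$,
$g_0\in C([0,\infty)\times E)$ and $g_1\in C(E\times U)$, the functionals
\begin{equation}\label{integrals}
\int_0^tg_0(\lambda_0(s),Y(s))\,d\lambda_0(s),\qquad
\int_{[0,t]\times U}g_1(Y(s),u)\,\Lambda_1(ds\times du)
\end{equation}
are continuous on $\Omega$. If $\cD$ is dense in $C(E)$, then $\Pi$ and all
the sets $\Pi_\nu$ are compact.
\end{lemma}

\begin{proof}
Let $z^k\in\Omega$ converge to $z$. Condition (\ref{clock}) says that
$\lambda_0(0)=0$ and $d\lambda_0(s)+\Lambda_1(ds\times U)=ds$, so it passes to
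the limit. All the time marginals are thus dominated by Lebesgue measure, and
$Y^k(s)\to Y(s)$ for all but countably many $s$. Hence, in the integrals
(\ref{integrals}) for $z^k$, we may replace the integrands by those for $z$,
with an error that tends to zero. These integrands, multiplied by
$\one_{[0,t]}(s)$, are bounded and almost everywhere continuous for the limit
measures. So the integrals converge. Taking $g_0,g_1\ge0$ with zero sets
$[0,\infty)\times\Eb$ and $\Xi$ shows that $z$ satisfies (\ref{support}).

By (\ref{clock}), the pairs $(\lambda_0,\Lambda_1)$ lie in a fixed compact
set. For $Y$ we use the following case of Theorems 3.9.1 and 3.9.4 of
\cite{EK86}. A family of processes in $D_E[0,\infty)$, with $E$ compact, is
tight if, for each $f$ in a dense subset of $C(E)$, each $f(Y(t))$ is the sum
of a martingale and the time integral of a progressive process bounded by a
constant depending only on $f$. By (\ref{clock}), this holds for $f\in\cD$. So
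$\Pi$ is tight.

Suppose that $P_k\in\Pi$ converge to $P$. Let $I$ be the set of times at which
$Y$ is $P$-a.s.\ continuous; its complement is countable. Take $s\le t$ in
$I$. Let $G$ be a bounded continuous function of finitely many of the
variables $Y(r)$ and of the integrals (\ref{integrals}) up to time $r$, with
$r\in I\cap[0,s]$. Since $Bf$ extends continuously to $E\times U$, the
integrand in (\ref{test}) is bounded and $P$-a.s.\ continuous, and
(\ref{test}) holds for $P$. The monotone class theorem and right continuity
remove the restrictions on $G$, $s$ and $t$. Thus $\Pi$ is closed. So is
$\Pi_\nu$, because $z\mapsto Y(0)$ is continuous.
\end{proof}

\subsection{Restarting and pasting in $\Pi$}

For $z\in\Omega$ and $r\ge0$, define the shifted path
\[
\theta_rz=\big(Y(r+\cdot),\ \lambda_0(r+\cdot)-\lambda_0(r),\ \Lambda_1^r\big),
\qquad \Lambda_1^r([0,t]\times C)=\Lambda_1([r,r+t]\times C).
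\]
If $z'\in\Omega$ starts at $Y(r)$, let $z\oplus_rz'$ be the element of
$\Omega$ that agrees with $z$ up to time $r$ and whose shift by $r$ is $z'$.
Both operations are jointly Borel in their arguments.

In this subsection $Z$ is a solution with filtration $\{\cF_t\}$ and
distribution $P$, and $T$ is an a.s.\ finite stopping time. A \emph{weight at
$T$} is an $\cF_T$-measurable random variable $H\ge0$ with $\E[H]=1$. The
corresponding restarted distribution is
\[
P^{T,H}(C)=\E[H\,\one_C(\theta_TZ)].
\]

\begin{lemma}\label{restart}
$P^{T,H}\in\Pi$ for every weight $H$ at $T$.
\end{lemma}

\begin{proof}
Let $f,s,t,G$ be as in (\ref{test}). The variable
$\one_{\{T\le k\}}HG(\theta_TZ)$ is integrable and
$\cF_{T\wedge k+s}$-measurable. Optional sampling at $T\wedge k+s$ and
$T\wedge k+t$ gives
\[
\E\big[(M_f(T+t,Z)-M_f(T+s,Z))\,\one_{\{T\le k\}}HG(\theta_TZ)\big]=0.
\]
The increment here equals $M_f(t,\theta_TZ)-M_f(s,\theta_TZ)$, and it is
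bounded by (\ref{bound}). Let $k\to\infty$.
\end{proof}

\begin{lemma}\label{paste}
Let $Q\in\Pi_\mu$, and let $\{q_x\}_{x\in E}$ be a regular conditional
distribution of $Q$ given $Y(0)=x$.
\begin{itemize}
\item[a)] There is a Borel set $V\subset E$ such that $\mu(V)=1$ and
$q_x\in\Pi_{\delta_x}$ for all $x\in V$.
\item[b)] If $F\in\cF_T$ and $Y(T)\in V$ on $F$, then
\begin{equation}\label{pasted}
\widehat P(C)=\E[\one_{F^c}\one_C(Z)]
+\E\Big[\one_F\int\one_C(Z\oplus_Tz')\,q_{Y(T)}(dz')\Big]
\end{equation}
defines an element of $\Pi$ with the same initial distribution as $P$.
\end{itemize}
\end{lemma}

\begin{proof}
a) For $\mu$-a.e.\ $x$, the initial distribution of $q_x$ is $\delta_x$. In
(\ref{test}) for $Q$ we may multiply $G$ by any bounded Borel function of
$Y(0)$. So each instance of (\ref{test}) holds for $q_x$ for $\mu$-a.e.\ $x$.
Countably many instances imply all the others: take a countable uniformly
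dense set of triples $(f,Af,Bf)$, rational $s$ and $t$, and the indicators of
a countable algebra generating $\cB_s$.

b) Enlarge the probability space to carry $Z'$ with conditional distribution
$q_{Y(T)}$ given the original $\sigma$-algebra $\cF$. Let $R$ be the stopping
time equal to $T$ on $F$ and to $\infty$ on $F^c$. Set
$\widehat Z=Z\oplus_RZ'$ on $F$ and $\widehat Z=Z$ on $F^c$. Then $\widehat Z$
has distribution $\widehat P$, it starts at $Y(0)$, and
\[
M_f(t,\widehat Z)=N(t)+N'(t),\qquad
N(t)=M_f(t\wedge R,Z),\quad N'(t)=M_f((t-R)^+,Z').
\]
Let $s,t,G$ be as in (\ref{test}). We have $N(t)=N(s)$ on $\{R\le s\}$, and
$G(\widehat Z)=G(Z)$ on $\{R>s\}$. Since $N$ is a stopped martingale,
\[
\E[(N(t)-N(s))G(\widehat Z)]=\E[(N(t)-N(s))G(Z)]=0.
\]
For $N'$, condition on $\cF$, which fixes $Z$ and $R$. On $F^c$, $N'=0$. On
$F$, $G(\widehat Z)$ is a $\cB_{(s-R)^+}$-measurable function of $Z'$, and
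$q_{Y(T)}$ satisfies (\ref{test}). Hence
$\E[(N'(t)-N'(s))G(\widehat Z)\mid\cF]=0$, and $\widehat P$ satisfies
(\ref{test}).
\end{proof}

\section{Constrained martingale problems}\label{constrained}

From now on we assume the following, which is Condition 3.5 of \cite{CK19}.

\begin{condition}\label{cond}\mbox{}
\begin{itemize}
\item[a)] The set $\cD$ is dense in $C(E)$.
\item[b)] $\Pi_\nu\ne\emptyset$ for every $\nu\in\cP(\Eb)$.
\item[c)] Under every $P\in\Pi$, $\lambda_0(t)\to\infty$ a.s.\ as
$t\to\infty$.
\end{itemize}
\end{condition}

For $z\in\Omega$ with $\lambda_0$ unbounded, define
\[
\tau(t)=\inf\{s:\lambda_0(s)>t\},\qquad X(t)=Y(\tau(t)).
\]
The function $\tau$ is increasing and right continuous,
$\lambda_0(\tau(t))=t$, and $d\lambda_0$ is the image of Lebesgue measure
under $\tau$. Every interval $(\tau(t),\tau(t)+\epsilon)$ has positive
$d\lambda_0$-measure, so $X(t)\in\Eb$ by (\ref{support}) and right continuity.
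Thus $X$ is a Borel function of $z$ with values in $D_{\Eb}[0,\infty)$. The
time change of the path $\theta_{\tau(r)}z$ is $\tau(r+\cdot)-\tau(r)$.
Therefore
\begin{equation}\label{shift}
\theta_{\tau(r)}z\ \text{ starts at }X(r),
\text{ and its time-changed path is }X(r+\cdot).
\end{equation}

For a solution with filtration $\{\cF_t\}$, each $\tau(t)$ is a stopping time,
because $\{\tau(t)<s\}=\{\lambda_0(s)>t\}$. So $X$ is adapted to the right
continuous filtration $\cG_t=\cF_{\tau(t)}$. If $\sigma$ is a finite
$\{\cG_t\}$-stopping time and $F\in\cG_\sigma$, then
\[
F\cap\{\tau(\sigma)<s\}
=\bigcup_{r\in\mathbb Q,\ r\ge0}F\cap\{\sigma\le r\}\cap\{\tau(r)<s\}\in\cF_s.
\]
Hence $\tau(\sigma)$ is an a.s.\ finite $\{\cF_t\}$-stopping time and
$\cG_\sigma\subset\cF_{\tau(\sigma)}$.

The rest of this section is needed only for Corollaries \ref{exist} and
\ref{reduce}. Define a random measure on $[0,\infty)\times\Xi$ by
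\[
\Lambda([0,t]\times C)
=\int_{[0,\tau(t)]\times U}\one_C(Y(s),u)\,\Lambda_1(ds\times du).
\]

\begin{definition}
The time change $X$ of a solution is a \emph{natural solution of the
constrained (local) martingale problem} if there are $\{\cG_t\}$-stopping
times $\eta_k\to\infty$ with $\E[\tau(\eta_k)]<\infty$, and
\begin{equation}\label{cmp}
f(X(t))-f(X(0))-\int_0^tAf(X(s))\,ds
-\int_{[0,t]\times\Xi}Bf(x,u)\,\Lambda(ds\times dx\times du)
\end{equation}
is a $\{\cG_t\}$-(local) martingale for every $f\in\cD$.
\end{definition}

\begin{lemma}\label{natural}
Let $Z$ be a solution of the controlled martingale problem.
\begin{itemize}
\item[a)] Suppose that, for some $f_0\in\cD$ and $\epsilon>0$, almost surely
\begin{equation}\label{push}
\int_{[0,t]\times U}Bf_0(Y(s),u)\,\Lambda_1(ds\times du)
\ge\epsilon\lambda_1(t),\qquad t\ge0.
\end{equation}
Then $X$ is a natural solution of the constrained martingale problem.
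\item[b)] If $\lambda_0$ is a.s.\ strictly increasing, then $X$ is a natural
solution of the constrained local martingale problem.
\end{itemize}
\end{lemma}

\begin{proof}
The process (\ref{cmp}) differs from $M_f(\tau(t))$ by the bounded
$\cG_0$-measurable variable $f(Y(0))-f(X(0))$.

a) Optional sampling for $M_{f_0}$ gives
$\epsilon\,\E[\lambda_1(\tau(t)\wedge k)]\le2\|f_0\|+t\|Af_0\|$ for all $k$.
So $\tau(t)=t+\lambda_1(\tau(t))$ is integrable, and we can take $\eta_k=k$.
By optional sampling and (\ref{bound}), $M_f(\tau(t))$ is a martingale.

b) Here $\tau=\lambda_0^{-1}$. Take $\eta_k=\lambda_0(k)$. Then
$\{\eta_k\le t\}=\{k\le\tau(t)\}\in\cG_t$, $\tau(\eta_k)=k$, and
$M_f(\tau(t\wedge\eta_k))=M_f(\tau(t)\wedge k)$ is a martingale.
\end{proof}

\section{Markov selection}\label{selection}

Fix a sequence $\{h_n\}\subset C(\Eb)$ that is \emph{separating}: a measure
$\rho\in\cP(\Eb)$ is determined by the integrals $\int h_n\,d\rho$. In
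\cite{CK19} the linear span of $\{h_n\}$ is assumed to be dense in the bounded
Borel functions under bounded pointwise convergence. Such a sequence is
separating, because the functions on which two probability measures agree form
a linear space closed under that convergence.

Define $j:\Omega\to\R^\N$ and $J:\cP(\Omega)\to\R^\N$ by
\[
j_n(z)=\int_0^\infty e^{-\lambda_0(s)}h_n(Y(s))\,d\lambda_0(s),\qquad
J(P)=\E^P[j].
\]
Then $|j_n|\le\|h_n\|$. A change of variables gives
\begin{equation}\label{JX}
J_n(P)=\E^P\int_0^\infty e^{-t}h_n(X(t))\,dt,\qquad P\in\Pi,
\end{equation}
and splitting the integral at time $r$ gives
\begin{equation}\label{gain}
j(z\oplus_rz')-j(z)=e^{-\lambda_0(r)}\big(j(z')-j(\theta_rz)\big).
\end{equation}

The selection of \cite{CK19} is defined as follows. Let $\Pi^0_\nu=\Pi_\nu$,
let $\Pi^n_\nu$ be the set of maximizers of $J_n$ on $\Pi_\nu^{n-1}$, and put
\[
\Pi^\infty_\nu=\bigcap_n\Pi^n_\nu,\qquad
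\Pi^\infty=\bigcup_{\nu\in\cP(E)}\Pi^\infty_\nu.
\]
We call the elements of $\Pi^\infty$, and the solutions with these
distributions, \emph{optimal}. Let $\cQ_0^\infty$ be the set of distributions
of $X(0)$ for optimal solutions. Let $\Gamma^\infty_\nu$ be the set of
distributions of $X$ for those optimal solutions in which $X(0)$ has
distribution $\nu$. Note that $X(0)=Y(\tau(0))$ may differ from $Y(0)$.

\begin{lemma}\label{nonempty}
$J$ is continuous on $\Pi$, and $\Pi_\nu^\infty\ne\emptyset$ whenever
$\Pi_\nu\ne\emptyset$. If $\nu\in\cP(\Eb)$ and $\tau(0)=0$ a.s.\ under every
$P\in\Pi_\nu$, then $\nu\in\cQ_0^\infty$. This applies whenever $\nu(E_0)=1$.
\end{lemma}

\begin{proof}
Extend $h_n$ continuously to $E$. In the integral defining $j_n$, the part
over $[0,t]$ is continuous in $z$ by Lemma \ref{compact}, and the rest is
bounded by $\|h_n\|e^{-\lambda_0(t)}$. So $j_n$ is continuous at every $z$
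with $\lambda_0$ unbounded, and $J_n$ is continuous on $\Pi$ by Condition
\ref{cond} c). If $\Pi_\nu\neq\emptyset$, the sets $\Pi_\nu^n$ are therefore
nonempty, compact and decreasing, and their intersection is nonempty. Finally,
$\tau(0)=0$ implies $X(0)=Y(0)$, and $Y(0)\in E_0$ implies $\lambda_0(t)=t$
for small $t$, by (\ref{clock}) and (\ref{support}).
\end{proof}

\subsection{Restarting in $\Pi^\infty$}

If $P\in\Pi_\nu^{n-1}$, then $\Pi_\nu^{n-1}$ consists of the $Q\in\Pi_\nu$
with $J_i(Q)=J_i(P)$ for all $i<n$, and $P\in\Pi^n_\nu$ exactly when none of
these has $J_n(Q)>J_n(P)$. Thus, for $P\in\Pi_\nu$,
\begin{equation}\label{lex}
P\in\Pi^\infty_\nu\quad\Longleftrightarrow\quad
J(Q)\preceq J(P)\ \text{ for all }Q\in\Pi_\nu.
\end{equation}
We will not need the intermediate sets $\Pi_\nu^n$ again.

\begin{lemma}\label{order}
Let $\xi$ be a random sequence with integrable coordinates such that
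$\xi\succeq0$ a.s. Then either $\xi=0$ a.s.\ or $\E[\xi]\succ0$.
\end{lemma}

\begin{proof}
If $n$ is the first index for which $\xi_n$ is not a.s.\ zero, then
$\xi_n\ge0$ a.s., and so $\E[\xi_n]>0$.
\end{proof}

\begin{lemma}\label{inherit}
Let $Z$ be an optimal solution with distribution $P$, let $T$ be an a.s.\
finite stopping time of its filtration, and let $H$ be a weight at $T$. Then
$P^{T,H}$ is optimal.
\end{lemma}

\begin{proof}
By Lemma \ref{restart}, $P^{T,H}\in\Pi_\mu$, where
$\mu(C)=\E[H\one_C(Y(T))]$. Let $Q\in\Pi_\mu$, and take $q_x$ and $V$ from
Lemma \ref{paste}. Define
\[
\Delta=J(q_{Y(T)})-\E[j(\theta_TZ)\mid\cF_T],\qquad
F=\{Y(T)\in V,\ \Delta\succ0\}\in\cF_T.
\]
Thus $F$ is the event on which it pays to switch to $Q$ at time $T$. Let
$\widehat P$ be the distribution (\ref{pasted}) that makes this switch. By
(\ref{gain}) and the optimality of $P$,
\[
\E\big[\one_Fe^{-\lambda_0(T)}\Delta\big]=J(\widehat P)-J(P)\preceq0.
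\]
The integrand is $\succ0$ on $F$ and zero on $F^c$, so Lemma \ref{order} gives
$\P(F)=0$. Since the order is total, $\Delta\preceq0$ a.s.\ on
$\{Y(T)\in V\}$. Since $\mu(V)=1$, $H=0$ a.s.\ on $\{Y(T)\notin V\}$. Hence
$H\Delta\preceq0$ a.s., and Lemma \ref{order} gives
\[
J(Q)-J(P^{T,H})=\E[H\Delta]\preceq0.\qedhere
\]
\end{proof}

\subsection{Poisson sampling and the selection theorem}

Let $S_1<S_2<\cdots$ be the arrival times of a Poisson process of rate one,
always taken independent of the process being sampled.

\begin{lemma}\label{poisson}
The distribution of a process $X$ in $D_{\Eb}[0,\infty)$ is determined by that
of the sequence $(X(S_1),X(S_2),\ldots)$.
\end{lemma}

\begin{proof}
For $g_1,\ldots,g_m\in C(\Eb)$ and $s\in[0,\infty)^m$, let
$\phi(s)=\E\prod_{i=1}^mg_i(X(s_1+\cdots+s_i))$. Given integers $k_i\ge0$, put
$n_i=(k_1+1)+\cdots+(k_i+1)$. The gaps between the times $S_{n_i}$ are
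independent gamma variables, so
\[
\E\prod_{i=1}^mg_i(X(S_{n_i}))
=\int_{[0,\infty)^m}\phi(s)\prod_{i=1}^m\frac{s_i^{k_i}e^{-s_i}}{k_i!}\,ds.
\]
Up to sign, these are the Taylor coefficients at $(1,\ldots,1)$ of the Laplace
transform of the bounded function $\phi$. The transform is analytic on
$(0,\infty)^m$, so they determine it. Hence they determine $\phi$ almost
everywhere, and then everywhere by the right continuity of $X$.
\end{proof}

\begin{proposition}\label{unique}
For each $\nu\in\cP(E)$, the process $X$ has the same distribution under all
$P\in\Pi_\nu^\infty$.
\end{proposition}

\begin{proof}
Let $Z$ have distribution $P\in\Pi^\infty$. For strictly positive
$g_1,\ldots,g_m\in C(\Eb)$, set
\[
L(P;g_1,\ldots,g_m)=\E\prod_{i=1}^mg_i(X(S_i)).
\]
Strictly positive functions span $C(\Eb)$. By Lemma \ref{poisson}, it
therefore suffices to show that this number depends on $P\in\Pi^\infty$ only
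through its initial distribution $\nu$. We use induction on $m$, starting from
the empty product.

Let $\rho$ be the distribution of $X(S_1)$. By (\ref{JX}),
$\int h_n\,d\rho=J_n(P)$. By (\ref{lex}), $\nu$ determines $J(P)$. Since
$\{h_n\}$ is separating, $\nu$ determines $\rho$, and also
$c=\int g_1\,d\rho>0$.

Take the filtration generated by $Z$, with $S_1$ added at time zero, and
augment it as usual. By independence, $Z$ is still a solution. Now $S_1$ is a
$\{\cG_t\}$-stopping time, so $T=\tau(S_1)$ is an $\{\cF_t\}$-stopping time
and $H=g_1(X(S_1))/c$ is a weight at $T$. By Lemma \ref{inherit}, $P^{T,H}$ is
optimal. By (\ref{shift}), its initial distribution is $c^{-1}g_1\,d\rho$,
which is determined by $\nu$. The sequence $(S_{i+1}-S_1)_{i\ge1}$ is a copy
of $(S_i)_{i\ge1}$ independent of $(Z,S_1)$, so (\ref{shift}) also gives
\[
L(P;g_1,\ldots,g_m)=c\,L(P^{T,H};g_2,\ldots,g_m).
\]
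By the induction hypothesis, the right side is determined by $\nu$.
\end{proof}

\begin{theorem}[Costantini and Kurtz]\label{main}
Assume Condition \ref{cond}, and let $\{h_n\}\subset C(\Eb)$ be separating.
For each $\nu\in\cQ_0^\infty$, the set $\Gamma^\infty_\nu$ has exactly one
element, which is the distribution of a strong Markov process. More precisely,
for every optimal solution, every finite $\{\cG_t\}$-stopping time $\sigma$
and every Borel set $C\subset D_{\Eb}[0,\infty)$,
\begin{equation}\label{markov}
\P\big(X(\sigma+\cdot)\in C\mid\cF_{\tau(\sigma)}\big)
=\P\big(X(\sigma+\cdot)\in C\mid X(\sigma)\big)\quad\text{a.s.}
\end{equation}
\end{theorem}

\begin{proof}
By the definition of $\cQ_0^\infty$, $\Gamma^\infty_\nu$ is nonempty. Let $P$
be optimal, with $X(0)$ distributed as $\nu$. By Lemma \ref{inherit} and
(\ref{shift}), $P^{\tau(0),1}\in\Pi^\infty_\nu$, and $X$ has the same
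distribution under $P^{\tau(0),1}$ as under $P$. So $\Gamma_\nu^\infty$ has
only one element, by Proposition \ref{unique}.

To prove (\ref{markov}), let $T=\tau(\sigma)$ and let $F\in\cF_T$ have
positive probability. Since $X(\sigma)=Y(T)$, both
\[
H=\one_F/\P(F)\qquad\text{and}\qquad H'=\E[H\mid X(\sigma)]
\]
are weights at $T$, and $P^{T,H}$ and $P^{T,H'}$ have the same initial
distribution. Both are optimal by Lemma \ref{inherit}. Proposition
\ref{unique} and (\ref{shift}) now give
\[
\E\big[H\one_C(X(\sigma+\cdot))\big]
=\E\big[H'\one_C(X(\sigma+\cdot))\big]
=\E\big[H\,\P(X(\sigma+\cdot)\in C\mid X(\sigma))\big].
\]
As $F$ is arbitrary, this is (\ref{markov}).
\end{proof}

\begin{remark}
The compactness of $\Pi$ and the continuity of the $h_n$ were used only in
Lemma \ref{nonempty}, to produce optimal solutions. Proposition \ref{unique}
and Theorem \ref{main} hold, with the same proofs, for any separating sequence
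of bounded Borel functions and without parts a) and b) of Condition
\ref{cond}.
\end{remark}

\begin{corollary}\label{exist}
Let $\nu\in\cP(\Eb)$.
\begin{itemize}
\item[a)] Suppose that every solution with initial distribution $\nu$ has
$\tau(0)=0$ a.s.\ and satisfies (\ref{push}) for some $f_0$ and $\epsilon$.
Then the constrained martingale problem has a strong Markov natural solution
with initial distribution $\nu$.
\item[b)] Suppose that every solution with initial distribution $\nu$ has
$\lambda_0$ a.s.\ strictly increasing. Then the constrained local martingale
problem has a strong Markov natural solution with initial distribution $\nu$.
\end{itemize}
\end{corollary}

\begin{proof}
Take $\{h_n\}$ dense in $C(\Eb)$. By Lemma \ref{nonempty} there is a
$P\in\Pi_\nu^\infty$. In both cases $\tau(0)=0$ a.s., so $X(0)$ has
distribution $\nu$ under $P$. Apply Theorem \ref{main} and Lemma
\ref{natural}.
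\end{proof}

\begin{corollary}\label{reduce}
Let $\nu\in\cP(\Eb)$, and suppose that $\tau(0)=0$ a.s.\ under every
$P\in\Pi_\nu$. Consider the time changes $X=Y\circ\tau$ of solutions for which
$X(0)$ has distribution $\nu$. If those that are strong Markov all have the
same distribution, then all of them have the same distribution.

In particular, under either hypothesis of Corollary \ref{exist}, uniqueness
among the strong Markov natural solutions with initial distribution $\nu$
implies uniqueness among all natural solutions with that initial distribution.
\end{corollary}

\begin{proof}
Take $\{h_n\}$ dense in $C(\Eb)$ and fix $n$. Select from $\Pi_\nu$ using each
of the sequences $(h_n,h_1,h_2,\ldots)$ and $(-h_n,h_1,h_2,\ldots)$. This
gives a maximizer and a minimizer of $J_n$ on $\Pi_\nu$. Under each of them,
$X$ is strong Markov with initial distribution $\nu$. By the hypothesis and
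(\ref{JX}), the maximum equals the minimum. So $J$ is constant on $\Pi_\nu$,
and $\Pi_\nu=\Pi_\nu^\infty$.

Now let $P\in\Pi$ be such that $X(0)$ has distribution $\nu$. By Lemma
\ref{restart} and (\ref{shift}), $P^{\tau(0),1}$ belongs to
$\Pi_\nu=\Pi_\nu^\infty$ and gives $X$ the same distribution as $P$ does.
Proposition \ref{unique} yields the first assertion. Under the hypotheses of
Corollary \ref{exist}, the two strong Markov processes used above are natural
solutions by Lemma \ref{natural}, and the second assertion follows.
\end{proof}

\section{Transition kernels}\label{transition}

Equation (\ref{markov}) is the form of the strong Markov property proved in
\cite{CK19}. We close by showing that its right side is given by one Borel
kernel, the same for all optimal solutions and all stopping times. Only here
do we use a section theorem: a continuous map from a compact metric space into
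a metric space has a Borel right inverse on its image (\cite{Bog07}, Theorem
6.9.7).

\begin{proposition}
There is a Borel map $x\mapsto P_x\in\Pi^\infty_{\delta_x}$ on $\Eb$ such
that, in the setting of Theorem \ref{main},
\[
\P\big(X(\sigma+\cdot)\in C\mid\cF_{\tau(\sigma)}\big)
=P_{X(\sigma)}(X\in C)\quad\text{a.s.}
\]
\end{proposition}

\begin{proof}
The set $K=\{(x,P):x\in\Eb,\ P\in\Pi_{\delta_x}\}$ is compact by Lemma
\ref{compact}. Let $v(x)\in\R^\N$ be the common value of $J$ on the nonempty
set $\Pi^\infty_{\delta_x}$. Then $v_n(x)\ge a$ if and only if
$(x,v_1(x),\ldots,v_{n-1}(x))$ belongs to the compact set
\[
\{(y,J_1(P),\ldots,J_{n-1}(P)):(y,P)\in K,\ J_n(P)\ge a\}.
\]
By induction, each $v_n$ is Borel. The map $(x,P)\mapsto(x,J(P))$ is
continuous on $K$. Applying a Borel right inverse of it to $(x,v(x))$ gives a
Borel map $x\mapsto P_x\in\Pi^\infty_{\delta_x}$.

For $\mu\in\cP(\Eb)$, the mixture $P_\mu=\int P_x\,\mu(dx)$ belongs to
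$\Pi_\mu$, by (\ref{test}). If $Q\in\Pi_\mu$, then Lemma \ref{paste} a) and
(\ref{lex}) give $J(q_x)\preceq J(P_x)$ for $\mu$-a.e.\ $x$. Hence
$J(Q)\preceq J(P_\mu)$ by Lemma \ref{order}, and $P_\mu$ is optimal.

Let $H$ be any weight at $T=\tau(\sigma)$, and let $\mu$ be the initial
distribution of the optimal distribution $P^{T,H}$. Proposition \ref{unique},
applied to $P^{T,H}$ and $P_\mu$, gives
\[
\E\big[H\one_C(X(\sigma+\cdot))\big]=P_\mu(X\in C)
=\E\big[H\,P_{X(\sigma)}(X\in C)\big].\qedhere
\]
\end{proof}

\end{document}
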